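\documentclass[10pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\hcalG}{\hat{\mathcal{G}}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Memory Efficient Max Flow\\ without Flow Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
A multi-label submodular Markov Random Field (MRF) with $\ell$ labels can be minimized by max-flow on the Ishikawa graph, which has about $2\ell^2$ edges per pair of neighbouring variables. Ajanthan, Hartley and Salzmann showed that storing $\calO(\ell)$ numbers per pair is enough. Their main theorem states that conservative flows with the same exit-flows and source-flows leave the same residual energy, and their algorithm relies on it to discard the flow and reconstruct it on demand. In this paper, we derive that theorem from the definitions in two equations, without the hypothesis on exit-flows. We then prove the resulting memory and time guarantee with no reconstruction at all: node heights that increase strictly along each column determine the flow everywhere except on $\calO(\ell)$ edges per pair. The proof is elementary, and it lowers the time bound by a factor of $\ell^3$.
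\end{abstract}}

\maketitle
\IEEEdisplaynontitleabstractindextext

\section{Introduction}

The construction of Ishikawa~\cite{ishikawa}, as generalized by Schlesinger and Flach~\cite{schlesinger}, turns the minimization of a multi-label submodular MRF into a min-cut problem. With $\ell$ labels, every pair of neighbouring variables contributes about $2\ell^2$ edges. Their initial capacities can usually be computed on demand. A standard max-flow algorithm, however, must also remember the flow on each of them.

Ajanthan, Hartley and Salzmann~\cite{memf} removed this obstacle by keeping only certain sums of the flow, called exit-flows. Their main theorem \cite[Thm.~3.1]{memf} says that the information discarded does not affect the residual energy. On this basis they obtain a max-flow algorithm with $\calO(|\calE|\ell)$ memory and $\calO(|\calV||\calE|^2\ell^6)$ time, for an MRF with variables $\calV$ and edges $\calE$ \cite[Sec.~4]{memf}. The theorem is proved by a recursion down each column and a reparametrization lemma taken from~\cite{trws,werner}. The guarantee requires three further ingredients: an inner max-flow that reconstructs the flow, a sparse subgraph that preserves augmenting paths, and an Edmonds--Karp analysis adapted to that subgraph.

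In this paper, we prove both the theorem and the guarantee without any of these tools. The theorem (Theorem~\ref{thm:main}) follows by counting the flow across a cut. This count is classical~\cite{ff}, and we claim only the observation that nothing more is needed.

The new idea is in the proof of the guarantee (Theorem~\ref{thm:alg}). We give the infinite capacity edges a \emph{negative} length, which lets us store the flow itself, exactly, in $\calO(\ell)$ numbers per pair. A textbook primal-dual loop then finds a maximum flow in $\calO(|\calV||\calE|^2\ell^3)$ time. Both proofs are self-contained. Note that our algorithm differs from those of~\cite{memf}. We prove their worst-case guarantee in a stronger form, but do not re-analyse their algorithms, and we make no claim about speed in practice.

\section{Preliminaries}

Consider the energy
\begin{equation}\label{eq:energy}
E(\bx)=\sum_{i\in\calV}\theta_i(x_i)+\sum_{(i,j)\in\calE}\theta_{ij}(x_i,x_j)\ ,
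\end{equation}
where $x_i\in\calL=\{0,\dots,\ell-1\}$ and $\ell\ge2$. The variables are numbered, and each $(i,j)\in\calE$ is listed once, with $i<j$. The set $\calE^+$ contains both orientations of these pairs. The energy is \emph{multi-label submodular} if
\begin{equation}\label{eq:sub}
\theta_{ij}(\lambda',\mu)+\theta_{ij}(\lambda,\mu')\ge\theta_{ij}(\lambda,\mu)+\theta_{ij}(\lambda',\mu')
\end{equation}
whenever $\lambda<\lambda'$ and $\mu<\mu'$.

In the complexity bounds we follow the conventions of~\cite{memf}. A number takes one unit of memory. An arithmetic operation, or the evaluation of a potential or an initial capacity, takes constant time. Isolated variables can be optimized separately, so we assume $|\calV|\le2|\calE|$.

\subsection{The Ishikawa Graph}

The graph $\hcalG$ has a source $s$, a terminal $t$, and for each $i\in\calV$ a \emph{column} of nodes $U_{i:1},\dots,U_{i:\ell-1}$. We set $U_{i:\ell}=s$ and $U_{i:0}=t$. (In~\cite{memf}, $s$ and $t$ are called $0$ and $1$.) There are three kinds of edges:
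\begin{enumerate}
\item \emph{upward} edges $(U_{i:\lambda},U_{i:\lambda+1})$, $\lambda\in\calL$, of infinite capacity;
\item \emph{downward} edges $(U_{i:\lambda+1},U_{i:\lambda})$, $\lambda\in\calL$, of finite capacity;
\item \emph{cross} edges $(U_{i:\lambda},U_{j:\mu})$, for $(i,j)\in\calE^+$ and $1\le\lambda,\mu<\ell$, of finite capacity.
\end{enumerate}
A labelling $\bx$ corresponds to the set $S_\bx=\{U_{i:\lambda}\mid\lambda>x_i\}$. These are exactly the sets that contain $s$, omit $t$, and are left by no upward edge. Capacities $\phi$ represent the energy
\begin{equation}
E_\phi(\bx)=\sum_{u\in S_\bx,\ v\notin S_\bx}\phi(u,v)\ ,
\end{equation}
where, as in all such sums, $(u,v)$ ranges over edges. Up to a constant, every multi-label submodular energy equals $E_{\phi^0}$ for some initial capacities $\phi^0\ge0$~\cite{schlesinger}. Appendix~\ref{app:cap} gives the formulas.

\subsection{Max Flow}

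A \emph{flow} is a real function $\psi$ on the edges with $\psi(u,v)=-\psi(v,u)$. The \emph{excess} of a node is its net inflow,
\[
\ex(u)=-\sum_v\psi(u,v)\ .
\]
The flow is \emph{conservative} if $\ex(u)=0$ for all $u\ne s,t$, and \emph{permissible} if $\psi\le\phi^0$. An edge is \emph{saturated} if $\psi(u,v)=\phi^0(u,v)$, and \emph{residual} if $\psi(u,v)<\phi^0(u,v)$.

The \emph{source-flows} are the numbers $\psi(s,U_{i:\ell-1})$, and their sum is the \emph{value} $|\psi|$. The \emph{exit-flows} are the sums $\sum_\mu\psi(U_{i:\lambda},U_{j:\mu})$, one for each $(i,j)\in\calE^+$ and $1\le\lambda<\ell$. A \emph{maximum flow} is a permissible conservative flow of largest value.

\subsection{Our Idea}

Push-relabel methods give each node a height and keep an edge saturated whenever it descends too steeply. The flow on such an edge can be read from its capacity, so only edges between nodes of nearly equal height need storage. Ordinarily this saves nothing, since a whole column may lie at one height. If the upward edges have length $-1$, however, the same rule forces the heights in a column to be distinct. Each node is then close in height to only a constant number of nodes in each neighbouring column.

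\section{Memory Efficient Flow Encoding}\label{sec:enc}

We begin with the main theorem of~\cite{memf}, in a sharper form.

\begin{thm}\label{thm:main}
Let $\psi$ and $\psi'$ be conservative flows in an Ishikawa graph with initial capacities $\phi^0$. Then $E_{\phi^0-\psi}$ and $E_{\phi^0-\psi'}$ agree on all labellings if and only if $|\psi|=|\psi'|$. In particular, they agree if $\psi$ and $\psi'$ have the same exit-flows and the same source-flows.
\end{thm}

\begin{proof}
For any flow $\psi$ and any node set $S$, opposite edges inside $S$ cancel, so
\begin{equation}\label{eq:cut}
\sum_{u\in S,\ v\notin S}\psi(u,v)=\sum_{u\in S}\sum_v\psi(u,v)=-\sum_{u\in S}\ex(u)\ .
\end{equation}
If $\psi$ is conservative and $S=S_\bx$, the right side is $-\ex(s)=|\psi|$. Hence
\begin{equation}\label{eq:shift}
E_{\phi^0-\psi}(\bx)=E_{\phi^0}(\bx)-|\psi|\ ,
\end{equation}
and likewise for $\psi'$. Equal source-flows give equal values.
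\end{proof}

Thus the exit-flows play no part in the equivalence. Their real task in~\cite{memf} is to allow a \emph{permissible} flow to be recovered from little memory. We now achieve this directly.

\subsection{Encoding by Heights}

From here on, $\phi^0\ge0$. Let $n=|\calV|(\ell-1)+2$ be the number of nodes, and put $m=|\calE|\ell$, so that $n=\calO(m)$. We extend $\hcalG$ by a \emph{return} edge $(t,s)$ of infinite capacity and its reverse $(s,t)$ of capacity zero. Each edge receives a length $d$:
\begin{center}
\begin{tabular}{l|c|c}
Edge $(u,v)$ & $d(u,v)$ & $d(v,u)$\\\hline
upward & $-1$ & $2$\\
cross, from column $i$ to column $j>i$ & $1$ & $0$\\
return & $-2n$ & $2n+1$
\end{tabular}
\end{center}
In every row, $d(u,v)+d(v,u)=1$.

\begin{dfn}
Given integer \emph{heights} $h$ on the nodes, an edge $(u,v)$ is \emph{tight} if $h(u)-h(v)=d(u,v)$, and \emph{steep} if $h(u)-h(v)>d(u,v)$. The pair $(\psi,h)$ is \emph{valid} if $\psi$ is a permissible flow and every steep edge is saturated.
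\end{dfn}

The integers $h(u)-h(v)-d(u,v)$ and $h(v)-h(u)-d(v,u)$ add up to $-1$, so exactly one of them is non-negative. In other words,
\begin{equation}\label{eq:one}
\parbox{0.78\linewidth}{\emph{of two opposite edges, exactly one is tight or steep.}}
\end{equation}
In a valid pair, no residual edge is steep. Hence the height falls along a residual path by at most the length of the path.

\begin{lem}\label{lem:enc}
A valid pair is determined by $h$ and the values of $\psi$ on the tight edges. Each node has at most one tight cross edge into each neighbouring column.
\end{lem}

\begin{proof}
On steep edges $\psi=\phi^0$, so the first claim follows from \eqref{eq:one} and antisymmetry. Upward edges are never saturated, hence never steep, so $h$ increases strictly along each column. A tight cross edge from a given node into a given column must end at a prescribed height, which at most one node of that column has.
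\end{proof}

There are therefore $\calO(m)$ tight edges. We store the heights, the excesses, and the tight edges with their flows. The tight cross edge from $U_{i:\lambda}$ into column $j$ is kept in an array at index $(i,j,\lambda)$, the same index set as for the exit-flows. This takes $\calO(m)$ memory, and the flow on any edge can be read in constant time.

\section{Polynomial Time Memory Efficient Max Flow}\label{sec:alg}

\begin{thm}\label{thm:alg}
In an Ishikawa graph with non-negative capacities, a maximum flow and a labelling of minimum energy can be found using $\calO(|\calE|\ell)$ memory, $\calO(|\calV||\calE|\ell^2)$ augmentations and $\calO(|\calV||\calE|^2\ell^3)$ time. The flow is returned in the encoding of Lemma~\ref{lem:enc}.
\end{thm}

The algorithm maintains a valid pair on the extended graph and drives all excesses to zero, including those of $s$ and $t$. We call a node \emph{positive} or \emph{negative} according to the sign of its excess. The initial heights are
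\begin{equation}\label{eq:init}
h(t)=0,\quad h(U_{i:\lambda})=\lambda\ \ (1\le\lambda<\ell),\quad h(s)=2n\ .
\end{equation}
Since $2n\ge\ell$, no edge of infinite capacity is steep. We set $\psi=\phi^0$ on steep edges and $\psi=0$ on tight edges. By \eqref{eq:one} this defines a flow, and the pair is valid because $\phi^0\ge0$.

\subsection{Finding an Augmenting Path}\label{sec:find}

An edge is \emph{admissible} if it is tight and residual. Let $R$ consist of the positive nodes and all nodes reachable from them along admissible edges. If $R$ contains a negative node, there is a simple admissible path from a positive node to a negative one, which we call an \emph{augmenting path}.

Otherwise we \emph{lift} $R$, adding $1$ to the height of each of its nodes. An edge that becomes steep must leave $R$ and must have been tight. By the definition of $R$, such an edge is saturated. So the pair remains valid.

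\subsection{Augmentation}\label{sec:aug}

Along an augmenting path from $u$ to $v$ we push the minimum of $\ex(u)$, $-\ex(v)$ and the residual capacities $\phi^0-\psi$ on the path. The flow stays permissible. It changes only on tight edges and their reverses, and by \eqref{eq:one} these reverses are neither tight nor steep. So the pair remains valid, and we also have two monotonicity properties:
\begin{enumerate}
\item[(a)] No edge becomes admissible.
\item[(b)] No node becomes positive or negative, since $\ex(u)$ and $\ex(v)$ move towards zero without passing it and the other excesses are unchanged.
\end{enumerate}

\subsection{Summary}

Algorithm~\ref{alg:main} repeats these two steps.

\begin{algorithm}[t]
\caption{Max flow encoded by heights}\label{alg:main}
\begin{algorithmic}
\Require $\phi^0\ge0$
\State Set $h$ by \eqref{eq:init}, with zero flow on the tight edges
\While{some node is positive}
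\State Compute $R$ \Comment{Sec.~\ref{sec:find}}
\If{$R$ contains a negative node}
\State Augment \Comment{Sec.~\ref{sec:aug}}
\Else
\State Lift $R$
\EndIf
\EndWhile
\State $S\gets$ nodes reachable from $s$ by residual edges of $\hcalG$
\State \Return $\psi$ and the labelling $\bx^*$ with $S_{\bx^*}=S$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:correct}
When the loop ends, $\bx^*$ exists and minimizes $E_{\phi^0}$, and the restriction of $\psi$ to $\hcalG$ is a maximum flow.
\end{lem}

\begin{proof}
The excesses sum to zero and none is positive, so all vanish. Hence $\psi$ is conservative on $\hcalG$. The return edge is not steep, so $h(s)-h(t)\ge2n$. A simple path in $\hcalG$ has length at most $2(n-1)$, so $t\notin S$. All edges of $\hcalG$ leaving $S$ are saturated. In particular none is upward, so $S=S_{\bx^*}$ for a labelling $\bx^*$, and \eqref{eq:shift} gives $E_{\phi^0}(\bx^*)=|\psi|$. By \eqref{eq:shift} again, $|\psi'|\le E_{\phi^0}(\bx)$ for every permissible conservative $\psi'$ and every $\bx$. Thus $\psi$ and $\bx^*$ are both optimal.
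\end{proof}

\subsection{Time Complexity Analysis}

\begin{lem}\label{lem:lifts}
The algorithm performs fewer than $6n$ lifts.
\end{lem}

\begin{proof}
Just after the $k$-th lift, some node $u$ is still positive. Let $T$ be the set of nodes reachable from $u$ by residual edges of the extended graph. Every edge leaving $T$ is saturated and so carries non-negative flow. By \eqref{eq:cut}, the total excess of $T$ is at most zero, so $T$ contains a negative node $v$.

By (b), $u$ has always been positive and $v$ has always been negative. So $u$ took part in every lift and $v$ in none, whence $h(u)\ge k$ and $h(v)\le2n$. On a simple residual path from $u$ to $v$, every edge has length at most $2$, except possibly the single edge $(s,t)$. Therefore
\[
k-2n\le h(u)-h(v)\le(2n+1)+2(n-2)<4n\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each augmentation saturates an admissible edge or makes an excess zero. By (a) and (b), neither change is undone before the next lift. There are $\calO(m)$ tight edges and $n$ nodes, so at most $\calO(m)$ augmentations occur in a row. By Lemma~\ref{lem:lifts}, the loop ends after $\calO(nm)$ iterations, and by Lemma~\ref{lem:correct} the output is correct.

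Each iteration takes $\calO(m)$ time and memory. The search for $R$ and the augmentation use only tight edges, which are stored. After a lift, the new tight cross edges between two columns are found in $\calO(\ell)$ time by merging their increasing lists of heights. The flows on all new tight edges are read from the old encoding, which is then discarded.

Computing the initial excesses and the final set $S$ takes one pass each over the edges. This costs $\calO(|\calE|\ell^2)=\calO(nm)$ time and $\calO(n)$ extra memory. In total we use $\calO(nm^2)$ time and $\calO(m)$ memory. Substituting $n=\calO(|\calV|\ell)$ and $m=|\calE|\ell$ gives the stated bounds.
\end{proof}

\section{Efficient Algorithm}

The proofs above are complete. We add that a standard subroutine improves the time bound further. A flow in a network is \emph{blocking} if it saturates an edge on every path from source to sink. Sleator and Tarjan~\cite{st} compute a blocking flow in an acyclic network with $\calO(n)$ nodes and $\calO(m)$ edges in $\calO(m\log n)$ time and $\calO(m)$ memory.

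\begin{thm}
A maximum flow and a labelling of minimum energy can be found in $\calO(|\calV||\calE|\ell^2\log(|\calV|\ell))$ time with $\calO(|\calE|\ell)$ memory.
\end{thm}

\begin{proof}
At the start, also saturate the tight edges of finite capacity. The pair is still valid. All admissible edges now have infinite capacity and lead to greater heights, so they form an acyclic graph. Augmentations preserve acyclicity by (a). So does a lift: edges with both ends inside $R$, or both outside, are unaffected, and a residual edge entering $R$ was not steep before and so is not tight afterwards.

Give the admissible edges their residual capacities, replacing infinity by a number above the total positive excess. Join a new source to each positive node $u$ with capacity $\ex(u)$, and each negative node $v$ to a new sink with capacity $-\ex(v)$. Add a blocking flow of this acyclic network to $\psi$. It is a sum of flows along augmenting paths, so validity, (a) and (b) hold as before. No augmenting path remains, so the next step is a lift or termination. Lemmas~\ref{lem:correct} and~\ref{lem:lifts} apply unchanged, and the time is $\calO(nm\log n)$.
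\end{proof}

\section{Related Work}

\subsection{Max-flow-based Methods}

The closest work is~\cite{memf}, to which the problem, the equivalence theorem and the $\calO(|\calE|\ell)$ memory bound are due. We know of no earlier simplification of its proofs. It already treats the infinite edges specially, by giving them length zero, and it searches a subgraph with one cross edge per node and neighbouring column. Its encoding loses information, so a reconstruction may return a flow other than the one discarded. The encoding of Lemma~\ref{lem:enc} is lossless, and this issue does not arise.

Identities \eqref{eq:cut} and \eqref{eq:shift} are the flow-across-a-cut computation of Ford and Fulkerson~\cite{ff}. Their reading as a reparametrization is familiar from, for example, \cite{kohli,sos}. Kolmogorov~\cite{sos} minimizes sums of submodular functions while storing one vector per term, given a subroutine for exchange capacities. Mikkelstrup et al.~\cite{compact} reduce the memory of the Boykov--Kolmogorov algorithm through a compact layout, which still stores every edge.

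Heights come from the push-relabel method~\cite{gt88}. Non-uniform lengths are used by Bernstein et al.~\cite{bbst} to limit how often an edge must be processed.

\subsection{Primal-dual Methods}

The loop in Algorithm~\ref{alg:main} is not new. Validity is $\varepsilon$-optimality~\cite{be,gt90}, with $\varepsilon=\frac12$, for the antisymmetric costs $d-\frac12$. The loop is one refinement phase of cost scaling, and the bound on the lifts, the acyclicity argument and the use of blocking flows follow Goldberg and Tarjan~\cite{gt90}. For convex potentials, Ahuja, Hochbaum and Orlin~\cite{aho} use node potentials to handle many parallel edges implicitly, and Kolmogorov~\cite{convex} gives a primal-dual algorithm whose memory is independent of $\ell$.

What appears to be new here is the choice of artificial lengths that separate the heights within each column. This makes the set of tight edges sparse for arbitrary multi-label submodular energies.

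\section{Conclusion}

We have shown that the equivalence theorem of~\cite{memf} follows directly from counting the flow across a cut. We have also shown that the guarantee it supports needs no flow reconstruction. Once the upward edges have negative length, the heights determine all but $\calO(\ell)$ flow values per pair of variables, and a standard augmenting path argument finishes the proof. Whether this encoding also leads to a fast implementation remains to be tested.

\appendices

\section{Computing the Initial Capacities}\label{app:cap}

For completeness, we recall the representation of~\cite{schlesinger}. For $(i,j)\in\calE$ and $1\le\lambda,\mu<\ell$, set $\phi^0(U_{j:\mu},U_{i:\lambda})=0$ and
\begin{align*}
\phi^0(U_{i:\lambda},U_{j:\mu})={}&\theta_{ij}(\lambda,\mu-1)+\theta_{ij}(\lambda-1,\mu)\\
&-\theta_{ij}(\lambda,\mu)-\theta_{ij}(\lambda-1,\mu-1)\ .
\end{align*}
This is non-negative by \eqref{eq:sub} and can be evaluated in constant time. Its sum over $\lambda>x_i$ and $\mu\le x_j$ telescopes to
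\[
\theta_{ij}(x_i,x_j)-\theta_{ij}(x_i,0)-\theta_{ij}(\ell-1,x_j)+\theta_{ij}(\ell-1,0)\ .
\]
For each $(i,j)\in\calE$, add $\theta_{ij}(\cdot,0)$ to $\theta_i$ and $\theta_{ij}(\ell-1,\cdot)$ to $\theta_j$. Then subtract from each unary term its minimum, and use the resulting $\theta_i(\lambda)$ as the capacity of $(U_{i:\lambda+1},U_{i:\lambda})$. This takes $\calO(|\calE|\ell)$ time and memory, and $E_{\phi^0}$ differs from \eqref{eq:energy} by a constant.

\begin{thebibliography}{99}

\bibitem{ishikawa} H.~Ishikawa, ``Exact optimization for Markov random fields with convex priors,'' \emph{IEEE TPAMI}, vol.~25, no.~10, 2003.

\bibitem{schlesinger} D.~Schlesinger and B.~Flach, ``Transforming an arbitrary minsum problem into a binary one,'' Tech. Rep. TUD-FI06-01, TU Dresden, 2006.

\bibitem{memf} T.~Ajanthan, R.~Hartley and M.~Salzmann, ``Memory efficient max flow for multi-label submodular MRFs,'' arXiv:1702.05888, 2017.

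\bibitem{trws} V.~Kolmogorov, ``Convergent tree-reweighted message passing for energy minimization,'' \emph{IEEE TPAMI}, vol.~28, no.~10, 2006.

\bibitem{werner} T.~Werner, ``A linear programming approach to max-sum problem: A review,'' \emph{IEEE TPAMI}, vol.~29, no.~7, 2007.

\bibitem{ff} L.~R. Ford and D.~R. Fulkerson, \emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{st} D.~D. Sleator and R.~E. Tarjan, ``A data structure for dynamic trees,'' \emph{J. Comput. Syst. Sci.}, vol.~26, no.~3, 1983.

\bibitem{kohli} P.~Kohli and P.~H.~S. Torr, ``Efficiently solving dynamic Markov random fields using graph cuts,'' in \emph{ICCV}, 2005.

\bibitem{sos} V.~Kolmogorov, ``Minimizing a sum of submodular functions,'' \emph{Discrete Appl. Math.}, vol.~160, no.~15, 2012.

\bibitem{compact} C.~M. Mikkelstrup, A.~B. Dahl, P.~Bille, V.~A. Dahl and I.~L. G{\o}rtz, ``Fast and compact graph cuts for the Boykov-Kolmogorov algorithm,'' arXiv:2605.13402, 2026.

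\bibitem{gt88} A.~V. Goldberg and R.~E. Tarjan, ``A new approach to the maximum-flow problem,'' \emph{J. ACM}, vol.~35, no.~4, 1988.

\bibitem{bbst} A.~Bernstein, J.~Blikstad, T.~Saranurak and T.-W. Tu, ``Maximum flow by augmenting paths in $n^{2+o(1)}$ time,'' arXiv:2406.03648, 2024.

\bibitem{be} D.~P. Bertsekas and J.~Eckstein, ``Dual coordinate step methods for linear network flow problems,'' \emph{Math. Program.}, vol.~42, 1988.

\bibitem{gt90} A.~V. Goldberg and R.~E. Tarjan, ``Finding minimum-cost circulations by successive approximation,'' \emph{Math. Oper. Res.}, vol.~15, no.~3, 1990.

\bibitem{aho} R.~K. Ahuja, D.~S. Hochbaum and J.~B. Orlin, ``Solving the convex cost integer dual network flow problem,'' \emph{Management Science}, vol.~49, no.~7, 2003.

\bibitem{convex} V.~Kolmogorov, ``Primal-dual algorithm for convex Markov random fields,'' Tech. Rep. MSR-TR-2005-117, Microsoft Research, 2005.

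\end{thebibliography}

\end{document}
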